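# Consistent Idea Systems and Their Families of Integrable Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify generic systems of six analytic maps that act on the edges of a cube and are consistent around it. No rationality, symmetry or potential is assumed. Such a system always has a potential, and its space of potentials has dimension three or one. In the first case the system comes from a pencil of conics, so the known three-parameter families of lattice equations are the only generic ones. In the second case it belongs to one of two explicit translation-invariant families.

*Key words:* integrable lattice equations; Yang–Baxter maps; consistency around the cube; pencils of conics

*Mathematics Subject Classification:* 37K60; 39A14; 16T25

## 1 Introduction

Consistency around the cube became a standard test of integrability with the classification of Adler, Bobenko and Suris [1]. Its counterpart for fields on edges is the Yang–Baxter property of maps [2, 14]. Papageorgiou, Tongas and Veselov [11] passed from vertices to edges by taking invariants of symmetry groups. Kassotakis and Nieszporski [6] went the other way. They showed that the edge system
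$$s^i_j=s^j\,\frac{p^is^i-p^js^j}{p^js^i-p^is^j},\tag{1.1}$$
which they call the Idea system $I_{\rm III}$, has the three-parameter family of potentials
$$\psi_i+\psi=\alpha\ln s^i+p^i\Big(\beta s^i+\frac{\gamma}{s^i}\Big).\tag{1.2}$$
Each potential satisfies a consistent equation on vertices, called an idolon. The same holds for all five systems $I_{\rm I},\dots,I_{\rm V}$ attached to the maps $F_{\rm I},\dots,F_{\rm V}$ [7, 8].

These results start from maps that were classified under the assumption of quadrirationality [2, 10]. The authors of [2] left open the precise relation between that assumption and consistency. Gyotoku [5] recently treated relations with separated variables for a single analytic map as abelian relations of a planar web, so that by Bol's bound there are at most three. That work does not involve consistency. Consistent equations of octahedron type have been classified in the analytic category [3], but we know of no such classification for edge systems.

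The main result of this paper, Theorem 6.1, derives both the rationality and the potentials from consistency. We allow six different analytic maps on the faces, subject to two genericity conditions (Definition 2.4). The space of potentials then has dimension three or one. If the dimension is three, the system is point equivalent to one of $I_{\rm I},\dots,I_{\rm V}$. If it is one, the three faces at a vertex can be written as
$$s^i_j=s^j+\Phi_k(s^i-s^j),\qquad s^j_i=s^i+\Phi_k(s^i-s^j),\qquad \Phi_k'=1/\rho_k.\tag{1.3}$$
Here $(i,j,k)$ is a cyclic permutation of $(1,2,3)$, the constants $c_k$ are nonzero, and either
$$\rho_k(x)=\frac{2\cosh x}{c_k}+\frac{c_i^2+c_j^2-c_k^2}{c_1c_2c_3}\tag{1.4}$$
or
$$\rho_k(x)=\frac{x^2}{c_k}+\varepsilon c_k,\qquad c_1+c_2+c_3=0.\tag{1.5}$$
The family (1.4) contains the following deformation of (1.1):
$$s^i_j=s^j\left(\frac{p^is^i-p^js^j}{p^js^i-p^is^j}\right)^{\kappa}.\tag{1.6}$$

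Section 2 contains definitions and examples. In Section 3 we turn consistency into an equation for first-order operators and reduce it to finite dimensions. In Section 4 we determine the map on a face, and in Section 5 we count potentials. The classification is completed in Section 6.

## 2 Consistent systems, equivalence, potentials and genericity

All functions are holomorphic and all statements are local. We move to a nearby generic point whenever this is convenient.

**Definition 2.1 (consistent system).** A *consistent system* is a set of twelve functions on an open subset of $\mathbb C^3$, one for each edge of a cube, with two properties. The three functions at each vertex are coordinates. On each face, any two of the four functions are independent and determine the other two.

We fix a base vertex and write $s^i$, $s^i_j$, $s^i_{jk}$ for the edge variables, with numerical subscripts denoting shifts. We abbreviate
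$$u=s^1,\quad v=s^2,\quad w=s^3,\quad U=s^1_2,\quad V=s^2_1,\quad W=s^3_1.$$
Letter subscripts denote derivatives, and $\partial_i=\partial/\partial s^i$. Each face carries a map such as $(u,v)\mapsto(U,V)$. Opposite faces may carry different maps.

**Definition 2.2 (equivalence).** Two systems are *equivalent* if they differ by a point transformation of each of the twelve variables separately.

**Definition 2.3 (potential).** Direct the edges away from the base vertex. A *potential* assigns to each edge a 1-form in the variable of that edge, so that on each face the sums along the two directed paths agree.

Integration gives a function $\psi$ on vertices such that $\psi_i-\psi$ depends only on $s^i$. Changing the sign of $\psi$ at odd vertices gives the form (1.2).

The *rank* of a function $F(x,y)$ is the dimension of the span of the functions $F(x_0,\cdot)$. It is symmetric in $x$ and $y$. For $i\ne j$ put
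$$a_{ij}(s^i,s^j)=-\frac{\partial_is^j_i}{\partial_js^j_i},\qquad \chi=1-a_{12}a_{21}=\frac{U_uV_v-U_vV_u}{U_uV_v}.$$
The function $\chi$ is a cross-ratio of $du,dv,dU,dV$. At an adjacent corner of the face it is replaced by $1/\chi$.

**Definition 2.4 (generic system).** A consistent system is *generic* if

- **(G1)** for every choice of base vertex, all $a_{ij}$ have rank at least three;
- **(G2)** on no face is $\chi$ a product of four functions, each depending on one edge variable.

Both conditions are invariant under equivalence. Condition (G1) holds if the determinants $\det(\partial_i^p\partial_j^qa_{ij})_{p,q=0}^2$ do not vanish identically. We use it mostly in the following form: the functions $a_{ij}(s^i,\cdot)$ do not satisfy a common linear homogeneous ODE of order at most two.

**Example 2.5 (pencils of conics).** Let $C_1,C_2,C_3$ be distinct smooth conics of a pencil, and let $s^i\in C_i$. Let $s^i_j$ be the second point of $C_i$ on the line through $s^i$ and $s^j$. By [2, Section 2], the same rule on all six faces gives a consistent system. In rational parameters, the five types of pencils give the maps $F_{\rm I},\dots,F_{\rm V}$, that is, the systems $I_{\rm I},\dots,I_{\rm V}$.

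**Example 2.6 (an arbitrary function).** Put $w,w_1,w_2,w_{12}$ on the four vertical edges, with
$$w_{12}=w+(w_1-w)\,H\Big(\frac{w_2-w}{w_1-w}\Big).$$
Put differences of neighbouring $w$'s on the bottom edges and their ratios on the top edges. The relation is invariant under translations and dilations, so for general $H$ this is a consistent system. Here $a_{13}=1$ has rank one. Thus without some genericity condition a classification would involve arbitrary functions.

## 3 The method

### 3.1 From maps to operators. A Yang–Baxter equation

The vector field $X_i=\partial_i+\sum_{j\ne i}a_{ij}\partial_j$ annihilates the four variables of the face containing $s^j_i$ and $s^k_i$. The fields $X_i$ and $X_j$ are independent and both annihilate $s^k_{ij}$. Hence
$$[X_i,X_j]=l_{ji}X_i-l_{ij}X_j\tag{3.1}$$
for some functions $l_{ij}$. Conversely, suppose that functions $a_{ij}(s^i,s^j)$ satisfy (3.1), and that all minors of $(a_{ij})$, with $a_{ii}=1$, are nonzero. Taking first integrals then gives a consistent system, unique up to equivalence.

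Applying (3.1) to a first integral $z$ of $X_i$ with $X_jz\ne0$ gives
$$l_{ij}=-X_i\ln X_jz.\tag{3.2}$$
Take $z=s^j_i$ and use $X_i\ln\partial_js^j_i=-\partial_ja_{ij}$. This gives
$$l_{ij}=\partial_ja_{ij}-X_i\ln(1-a_{ij}a_{ji}),\tag{3.3}$$
so $l_{ij}$ depends only on $s^i$ and $s^j$. We regard
$$D_{ij}=a_{ij}\partial_j+l_{ij}$$
as an operator in $s^j$ depending on the parameter $s^i$.

**Lemma 3.1.** *For distinct $i,j,k$,*
$$(\partial_i+D_{ij})a_{ji}=l_{ji},\tag{3.4}$$
$$[D_{ik},D_{jk}]=D_{ji}(D_{ik})-D_{ij}(D_{jk}).\tag{3.5}$$
*On the right of (3.5), the outer operator acts on the coefficients of the inner one.*

*Proof.* Equation (3.4) is the $i$-th component of (3.1). The first-order part of (3.5) is the $k$-th component. By (3.2), the function $\sigma=-\ln X_ks^k_{ij}$ satisfies $X_i\sigma=l_{ik}$ and $X_j\sigma=l_{jk}$. Applying (3.1) to $\sigma$ gives the zero-order part of (3.5). ∎

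Equation (3.5) resembles the classical Yang–Baxter equation without skew-symmetry [4]. It is an infinitesimal form of the Lax representation supplied by the third direction [13].

From now on the system is generic. We write
$$a=a_{21},\quad b=a_{12},\quad f=a_{13},\quad e=a_{31},\quad g=a_{23},\quad \lambda=l_{21}.$$
By (3.2), for every function $\varphi$,
$$(\partial_u+D_{12})\big(\varphi(V)\,X_2V\big)=0.\tag{3.6}$$

### 3.2 The coefficients have finite rank

**Lemma 3.2.** *All $a_{ij}$ and $l_{ij}$ have finite rank.*

*Proof.* It suffices to treat $f$ and $l_{13}$. Let $K_1$ and $K_3$ be the fields of meromorphic germs in $u$ and in $w$, and let $\mathcal R=K_1\otimes_{\mathbb C}K_3$. A holomorphic germ in $(u,w)$ has finite rank exactly when it lies in $\mathcal R$. We expand all functions in power series in $v$. With $Z=a\partial_u+g\partial_w$, the first-order part of (3.5) for $k=3$ is
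$$Zf+(\lambda-g_w)f=D_{12}g.\tag{3.7}$$

*Step 1: $f\in\operatorname{Frac}\mathcal R$.* The series $a$ and $g$ are independent over $\operatorname{Frac}\mathcal R$, since otherwise $g$ would have rank one. So (3.7) gives $f_u=\alpha f+\beta$ and $f_w=\gamma f+\beta'$, with coefficients in $\operatorname{Frac}\mathcal R$. Suppose $f\notin\operatorname{Frac}\mathcal R$. Comparing coefficients of $f$, we get $\alpha_w=\gamma_u=:h$ and
$$a\alpha+g\gamma+\lambda-g_w=0.\tag{3.8}$$
If $h=0$, then $g_{ww}=(\gamma(w)g)_w$, contrary to (G1). So $h\ne0$.

Applying $\partial_u\partial_w$ to (3.8) gives $(ah)_u+(gh)_w=0$. Thus for every $v$, $Z$ is a Killing field of the metric $h\,du\,dw$. The Killing algebra has dimension at most three, so by (G1) the fields $g\partial_w$ span a three-dimensional Lie algebra. By Lie's theorem, $g$ is quadratic in a suitable coordinate $w$.

Now $\partial_w^3$ applied to (3.7) gives $(Z+\lambda+2g_w)f_{www}=0$. If $f_{www}\ne0$, divide by it, subtract (3.8) and fix $u$. The result has the form $g_w=p(w)g+q(w)a$, contrary to (G1). Hence $f$ is quadratic in $w$ and lies in $\mathcal R$, a contradiction.

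*Step 2: expansion at a pole.* Let $y\in\operatorname{Frac}\mathcal R\setminus\mathcal R$. The ring $\mathcal R$ is the directed union of the regular Noetherian rings $k_1\otimes k_3$, where $k_i\subset K_i$ are finitely generated subfields. The inclusions between them are faithfully flat with reduced fibres. A pole divisor of $y$ in one of these rings therefore gives a prime $\mathfrak p\subset\mathcal R$ such that $\mathcal R_{\mathfrak p}$ is a discrete valuation ring not containing $y$. Let $\pi$ be a uniformizer and $\mathbb F$ the residue field.

No proper nonzero ideal of $\mathcal R$ is stable under $\partial_w$. Indeed, take a shortest nonzero element $\sum p_n\otimes q_n$ of a stable ideal, normalized by $q_1=1$. Its derivative is shorter, hence zero, so the element lies in $K_1$ and is a unit. The same holds for $\partial_u$. Thus $\pi_u$ and $\pi_w$ are units.

Put $t=-\pi_w/\pi_u$. The derivation $\partial_w+t\partial_u$ induces a derivation $\delta$ of $\mathbb F$. The Taylor map $r\mapsto\sum_n(\partial_w^nr\bmod\pi)z^n/n!$ embeds $\operatorname{Frac}\mathcal R$ in $\mathbb F((z))$ and preserves the valuation. It sends $K_1$ into $\mathbb F$. With $t$ now denoting its residue,
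$$\partial_w=\partial_z,\qquad \partial_u=t^{-1}(\delta-\partial_z),\qquad Z=(a/t)\,\delta+(g-a/t)\,\partial_z.$$
Write $g=g_0+g_1z+g_2z^2/2+\cdots$ with $g_n\in\mathbb F[[v]]$. By (G1), $g_0,g_1,g_2$ are linearly independent over $\mathbb F$. We write $\equiv$ for equality modulo $\mathbb Fg_0+\mathbb Fg_1$.

*Step 3: $f\in\mathcal R$.* Otherwise $f=f_{-m}z^{-m}+\cdots$ at some $\mathfrak p$, with $m\ge1$. The coefficients of $z^{-m-1}$ and $z^{-m}$ in (3.7) give $a=tg_0$ and $\lambda\equiv0$. Then $a_u=\delta(tg_0)/t\equiv0$, and (3.4) gives $D_{12}g_0\equiv0$. The coefficient of $z^{-m+1}$ now gives $(m/2+1)f_{-m}g_2\equiv0$, a contradiction.

*Step 4: $l_{13}\in\mathcal R$.* By (3.3), $l_{13}\in\operatorname{Frac}\mathcal R$. If it has a pole, the pole is simple, and at $z=0$ we have $fe=1$ and $f\ne1/t$. By (3.4), $l_{31}=X_1e+el_{13}$ also has a simple pole.

By the zero-order parts of (3.5), both $(Z+\lambda)l_{13}$ and $(Z+l_{23})l_{31}$ have no pole. As in Step 3, at $z=0$ we obtain
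$$a=tg_0,\qquad \lambda\equiv l_{23}\equiv D_{12}g_0\equiv0,\qquad a_u\in g_1+\mathbb Fg_0,\qquad a_{uu}\equiv g_2/t.$$
The polar part of (3.5) for $k=2$ gives $D_{32}=eD_{12}$ at $z=0$. Differentiate (3.7) in $w$, and differentiate its analogue $Ze+(l_{23}-a_u)e=D_{32}a$ in $u$. At $z=0$ this gives
$$D_{12}g_1\equiv-fg_2,\qquad D_{32}a_u\equiv-eg_2/t.$$
Since $D_{32}a_u\equiv eD_{12}g_1$, we get $f=1/t$, a contradiction. ∎

### 3.3 Standard algebras. Standard edges

Let $\mathcal P_d$ be the space of polynomials of degree at most $d$. A *standard algebra* is a Lie algebra of operators
$$\mathfrak s(x,d,N)=\Big\{N^{-1}\big(\xi\partial_x-\tfrac d2\xi'+c\big)N:\ \xi\in\mathcal P_2,\ c\in\mathbb C\Big\},$$
where $x$ is a coordinate, $d\in\mathbb C$ and $N(x)$ is a nonzero function. We use the following consequences of Lie's classification [9].

- A finite-dimensional Lie algebra of first-order operators in one variable is standard if it contains the constants and its symbols span at least three dimensions.
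- A standard algebra has a nonzero finite-dimensional invariant space of functions only if $d$ is a nonnegative integer. That space is then $N^{-1}\mathcal P_d$.
- Under the quadratic vector fields, the only nonzero finite-dimensional invariant space of functions is $\mathbb C$. The only such space of vector fields is $\mathcal P_2\partial_x$.

Let $\mathcal V_{ij}$ be the span of the operators $D_{ij}$ as $s^i$ varies. Let $\mathcal W_{ij}$ be the span of $a_{ij}$ and $l_{ij}$, regarded as functions of $s^i$, as $s^j$ varies. Both spaces are finite-dimensional by Lemma 3.2, and (3.5) gives
$$[\mathcal V_{ik},\mathcal V_{jk}]\subset\mathcal V_{ik}+\mathcal V_{jk},\qquad \mathcal V_{ij}\mathcal W_{jk}\subset\mathcal W_{jk}+\mathcal W_{ji}.\tag{3.9}$$
We call the edge $s^k$ *standard* at the base vertex if $\mathcal V_{ik}+\mathbb C=\mathcal V_{jk}+\mathbb C$ is a standard algebra. We call $D_{ij}$ *regular* if $\mathcal V_{ij}+\mathbb C$ is a standard algebra with a finite-dimensional invariant space containing $\mathcal W_{ji}$. In that case $d\ge2$.

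By (3.9), if $s^j$ is standard, then $\mathcal W_{ji}+\mathcal W_{jk}$ is invariant, so $D_{ij}$ and $D_{kj}$ are regular.

**Lemma 3.3.** *If $\mathcal V_{13}$ has dimension at most one modulo $\mathcal V_{23}+\mathbb C$, then $w$ is standard.*

*Proof.* Put $\mathcal V=\mathcal V_{13}+\mathcal V_{23}+\mathbb C$. The hypothesis gives $[\mathcal V_{13},\mathcal V_{13}]\subset[\mathcal V_{13},\mathcal V_{23}]$, so $[\mathcal V_{13},\mathcal V]\subset\mathcal V$. Hence $\mathcal V_{13}$ and $\mathbb C$ generate a standard algebra $\mathfrak s\subset\mathcal V$, under which $\mathcal V$ is invariant. The symbols in $\mathcal V$ are therefore quadratic, and its multiplication operators are constants. Thus $\mathcal V=\mathfrak s$, and (G1) gives the claim. ∎

**Lemma 3.4.** *If $w$ is not standard, then $D_{12}$ and $D_{21}$ are regular, and their invariant spaces are $\mathcal W_{23}$ and $\mathcal W_{13}$.*

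*Proof.* Suppose $\mathcal W_{21}\not\subset\mathcal W_{23}$. Take a finite combination $\ell$ of Taylor coefficients in $v$ that vanishes on $\mathcal W_{23}$ but not on $\mathcal W_{21}$. Applying it to (3.5) gives
$$\ell(a)\,\partial_uD_{13}+\ell(\lambda)D_{13}\in\mathcal V_{23}.$$
So $\mathcal V_{13}$ has dimension at most one modulo $\mathcal V_{23}$, and $w$ is standard by Lemma 3.3.

Hence $\mathcal W_{21}\subset\mathcal W_{23}$, and by (3.9) $\mathcal V_{12}$ preserves $\mathcal W_{23}$. A first-order operator that annihilates two independent functions is zero. So $\mathcal V_{12}$ generates a finite-dimensional Lie algebra, and $D_{12}$ is regular. The same argument applies to $D_{21}$. ∎

**Lemma 3.5.** *If $w$ is standard at the base vertex, then $W$ is standard at the other end of the edge $u$.*

*Proof.* Let the algebra be $\mathfrak s=\mathfrak s(w,d,N)$. Since $f$ is quadratic in $w$, we may choose $W$ to be a Möbius function of $w$ for each $u$. Put $I=W_w$ and $\bar I=X_3W$. From $X_1\ln I=-f_w$ and $X_1\ln\bar I=-l_{13}$ we get
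$$\bar I=I^{-d/2}\,\Theta(u)\,\hat N(W)/N(w)$$
for some functions $\Theta$ and $\hat N$. For fixed $u$, the chain rule gives $\bar I^{-1}\mathfrak s\,\bar I=\mathfrak s(W,d,\hat N)$. This algebra does not depend on $u$.

At the new vertex the coordinates are $u,V,W$, and the three fields are $\partial_u$, $X_2/X_2V$ and $X_3/\bar I$. Use (3.2) with $z=w$ and with $z=s^3_2$, and note that $X_2=aX_1+(g-af)\partial_w$ on functions of $u,w$. The two operators on the edge $W$ are then
$$-\bar I^{-1}D_{13}\bar I,\qquad (X_2V)^{-1}\bar I^{-1}(D_{23}-aD_{13})\bar I.$$
Both lie in $\mathfrak s(W,d,\hat N)$. ∎

## 4 Maps

Call a face *regular* if both of its operators are regular at each of its four corners. In Sections 4.1–4.3 the face $(u,v,U,V)$ is regular. We use the coordinates of the standard algebras and write $[F,G]_x=FG_x-F_xG$.

### 4.1 Biquadratic coefficients

**Lemma 4.1.** *At each corner $d=2$, and*
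$$a=\frac{A}{N_2(v)},\qquad b=\frac{B}{N_1(u)},\qquad \lambda=-a_u+\frac{N_1'}{N_1}a+\frac{n_2(v)}{N_2},\qquad l_{12}=-b_v+\frac{N_2'}{N_2}b+\frac{n_1(u)}{N_1}.$$
*Here $A$ and $B$ are biquadratic, $n_1,n_2\in\mathcal P_2$ and $N_1,N_2\in\mathcal P_4$.*

*Proof.* Let $D_{21}\in\mathfrak s(u,d,N_1)$, so that $\lambda=-\frac d2a_u+aN_1'/N_1+\nu(v)$. Put $J=U_u$ and $\bar J=X_1U=\chi J$. As in Lemma 3.5,
$$\bar J=J^{-d/2}\,\Psi(v)\,\hat N(U)/N_1(u),\qquad \Psi'/\Psi=-\nu.\tag{4.1}$$
At the corner $(u,V)$ the roles of $J$ and $\bar J$ are exchanged. If the algebra there is $\mathfrak s(\bar u,\bar d,\bar N_1)$, then
$$J=\bar J^{-\bar d/2}\,\bar\Psi(V)\,\check N(U)\,\frac{(d\bar u/du)^{1+\bar d/2}}{\bar N_1(\bar u)}.\tag{4.2}$$
If $d\bar d\ne4$, these two relations express $J$ and $\bar J$ as products of functions of single edge variables. This contradicts (G2). Since $d,\bar d\ge2$, we get $d=\bar d=2$. The other edges are treated in the same way.

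Regularity now gives the stated form of the coefficients, apart from the claim about $N_i$. Equation (3.4) reads
$$[B,A]_v+n_1A=AN_1'-2A_uN_1+n_2N_1.$$
Applying $\partial_u^5$ gives $AM'+(3A_u+n_2)M=0$, where $M=N_1^{(5)}$. If $M\ne0$, then $3A_{uu}+(AM'/M)_u=0$, contrary to (G1). So $N_1\in\mathcal P_4$, and likewise $N_2\in\mathcal P_4$. ∎

We identify $\mathcal P_2$ with $\mathbb C^3$ so that its bracket becomes the cross product. We write $|y|^2=y\cdot y$, without complex conjugation. Möbius transformations then act through $SO(3,\mathbb C)$. Evaluation at $u$ is the dot product with a null vector $\mathbf u$, which is quadratic in $u$. The product $\mathbf u\times\mathbf u'$ is a nonzero constant multiple of $\mathbf u$.

Viewing $A$ and $B$ as polynomials in $v$, we treat them as vectors depending on $u$. They are
$$A=R_{21}^T\mathbf u,\qquad B=R_{12}\mathbf u,$$
with constant matrices $R_{ij}$ that are invertible by (G1).

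Choose $V$ to be a Möbius function of $v$, and let $\Gamma(u)$ be the corresponding rotation. Since $X_1V=0$,
$$\Gamma'y=\Gamma(b\times y)\qquad\text{for all }y\in\mathbb C^3.\tag{4.3}$$

### 4.2 The constant terms. Comparison of two corners

**Lemma 4.2.** $n_1=n_2=0$.

*Proof.* We first show that the quadratic differentials $du^2/N_1$ and $d\bar u^2/\bar N_1$ are proportional. At the corner $(u,V)$, the form $b\,du$ is replaced by
$$\bar b\,d\bar u=-\Gamma b\,du,\qquad \bar b=\bar B(\bar u)/\bar N_1(\bar u).$$
Put $S=|B|^2$, $T=|B\times B'|^2$ and $\Delta=\det(B,B',B'')$. Then $S,T\in\mathcal P_4$, and $\Delta$ is a nonzero constant. Use bars for the same objects at the other corner.

By (4.3), the first two derivatives of $\Gamma b$ are $\Gamma b'$ and $\Gamma(b''+b\times b')$. Hence
$$\frac{S\,du^2}{N_1^2}=\frac{\bar S\,d\bar u^2}{\bar N_1^2},\qquad \frac{T\,du^6}{N_1^4}=\frac{\bar T\,d\bar u^6}{\bar N_1^4}=-\frac{\Delta\,du^6}{N_1^3}-\frac{\bar\Delta\,d\bar u^6}{\bar N_1^3}.\tag{4.4}$$
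Let $r$ be the ratio of the last term to the preceding one. Then
$$r=-1-\frac{T}{\Delta N_1},\qquad \frac1r=-1-\frac{\bar T}{\bar\Delta\bar N_1}.$$
We must show that $r$ is constant. Suppose it is not. Then $S$ and $T$ are nonzero, and $u,\bar u$ are meromorphic functions on one compact Riemann surface, on which (4.4) holds.

We need a fact about the orders $\sigma$ and $\tau$ of $S$ and $T$ at a point:
$$\sigma=\tau\quad\text{unless}\quad\{\sigma,\tau\}=\{0,1\}.\tag{4.5}$$
To prove it, use $T=S|B'|^2-S'^2/4$. If $\sigma=1$, then $\tau=0$. If $\sigma\ge2$, then at that point $|B'|^2\ne0$ and $B\cdot B''\ne0$, because $B,B',B''$ is a basis. Comparing leading terms gives $\tau=\sigma$. Finally, the roles of $S$ and $T$ are symmetric, because $(B\times B')\times(B\times B')'=\Delta B$.

Take a pole of $r$. After Möbius transformations, $u$ and $\bar u$ are finite there; let their local degrees be $\alpha$ and $\beta$. Let $m,\sigma,\tau$ be the orders of $N_1,S,T$ in $u$, and define the barred orders in the same way. Then $\tau<m$ and $\bar\tau=\bar m$. By (4.4),
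$$\alpha(\sigma-2m+2)=\beta(\bar\sigma-2\bar m+2),\qquad \alpha(\tau-4m+6)=\beta(6-3\bar m).$$
There are three cases.

- If $\bar m\ge2$, then $\bar\sigma=\bar m$, and hence $\tau+2m=3\sigma$. So $\sigma>\tau$. By (4.5), $(\sigma,\tau)=(1,0)$, which gives $2m=3$.
- If $\bar m=1$, the second equation forces $m=1$, $\tau=0$ and $2\alpha=3\beta$. The pole of $r$ then has order $\alpha$. This order must be a multiple of $\beta$, because $r$ is rational in $\bar u$.
- If $\bar m=0$, then $\bar b\,d\bar u$ is holomorphic at the point. So is any continuation of $\Gamma$, which satisfies $d\Gamma\,y=-\bar b\,d\bar u\times\Gamma y$. Then $b\,du$ is holomorphic there. But $m\ge1$ and $B$ has no zeros.

Each case is contradictory, so $r$ is constant.

Comparing $J\bar J$ in (4.1) and (4.2), we now see that $\Psi(v)/\bar\Psi(V)$ is a function of $U$. Applying $X_2$ gives $\nu=-(\ln\bar\Psi)'X_2V$, so $D_{12}\nu=0$ by (3.6). Thus $\mathbb C\nu$ is invariant under the standard algebra of $D_{12}$. Since $d=2$, this forces $\nu=0$. Hence $n_2=0$, and likewise $n_1=0$. ∎

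Equation (3.4) now becomes
$$[B,A]_v=AN_1'-2A_uN_1,\qquad [A,B]_u=BN_2'-2B_vN_2.\tag{4.6}$$

### 4.3 The matrices of a face

**Lemma 4.3.** *After a Möbius transformation of $v$, the matrices $R_{12}$ and $R_{21}$ are symmetric and commute. Moreover, one of the following holds.*

1. *The product $R_{12}R_{21}$ is scalar, $|A|^2$ is a nonzero multiple of $N_1$, and $b=-2A\times A'/|A|^2$.*
2. *The product is not scalar, and both matrices lie in the span of $1$ and $hh^T$ for some vector $h\ne0$.*

*Proof.* The first equation of (4.6) is $B\times A=N_1'A-2N_1A'$. Its dot product with $A$ gives $|A|^2=\gamma N_1$ with $\gamma$ constant. Put $\Sigma=R_{21}R_{21}^T$. Then $\gamma=0$ exactly when $\Sigma$ is scalar.

Suppose $\gamma\ne0$. Then $B+(2/\gamma)A\times A'$ is parallel to $A$. Both are quadratic and $A$ has no zeros on $\mathbb P^1$, so the factor is constant. Thus
$$R_{12}=\gamma_1R_{21}^{-1}+\gamma_2R_{21}^T,\qquad\gamma_1\ne0.\tag{4.7}$$
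In the same way, unless $R_{12}R_{12}^T$ is scalar,
$$R_{21}=\gamma_3R_{12}^{-1}+\gamma_4R_{12}^T,\qquad\gamma_3\ne0.\tag{4.8}$$

First assume that both (4.7) and (4.8) hold. The invertible matrix $\Sigma$ has a square root that is a polynomial in $\Sigma$. After a rotation, $R_{21}$ equals this root up to sign, and $R_{12}R_{21}=\gamma_1+\gamma_2\Sigma$. If $\gamma_2=0$, we are in case 1. Otherwise (4.8) gives $\gamma_4\ne0$ and
$$\Sigma(\gamma_1+\gamma_2\Sigma)=\gamma_3\Sigma+\gamma_4(\gamma_1+\gamma_2\Sigma)^2.$$
This equation has a nonzero constant term, so the minimal polynomial of $\Sigma$ is quadratic. A symmetric $3\times3$ matrix with this property is a scalar plus $hh^T$. This is case 2.

By symmetry it remains to treat scalar $\Sigma$. After a rotation $R_{21}$ is scalar, so $A$ is a multiple of $(v-u)^2$. By (4.6), $B$ is then a constant multiple of $2N_1+(v-u)N_1'$ modulo $(v-u)^2$. Hence $B_u=B_v$ on the diagonal, and a biquadratic with this property is symmetric. So $R_{12}$ is symmetric. It is not scalar, since $B\times A=0$ would contradict (4.6). Either $R_{12}^2$ is scalar or (4.8) holds. In both situations the minimal polynomial of $R_{12}$ is quadratic, and we are in case 2. ∎

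### 4.4 All edges are standard

**Proposition 4.4.** *Every edge is standard at both of its ends.*

*Proof.* Suppose $w$ is not standard. By Lemma 3.5, the edges parallel to it are not standard at any corner of the face $(u,v,U,V)$. By Lemma 3.4 this face is regular, and
$$D_{13}=F(\mathbf u)/N_1,\qquad D_{23}=G(\mathbf v)/N_2.$$
Here $F$ and $G$ are linear maps from $\mathbb C^3$ to first-order operators, and their symbols are injective by (G1). By Lemma 4.2, equation (3.5) becomes
$$[Fx,Gy]=F(x\times R_{21}y)+G(R_{12}x\times y),\qquad x,y\in\mathbb C^3.\tag{4.9}$$
If $y$ is an eigenvector of $R_{12}R_{21}$ and $x=R_{21}y$, the right side vanishes. Commuting first-order operators with nonzero symbols are proportional modulo constants. By Lemma 4.3, $R_{12}R_{21}$ has an eigenspace of dimension at least two. So Lemma 3.3 shows that $w$ is standard, a contradiction. ∎

Consequently all faces are regular. Each edge at the base vertex has a coordinate $s^i$ and a polynomial $N_i\in\mathcal P_4$ such that
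$$a_{ij}=\frac{R_{ij}\mathbf s^i\cdot\mathbf s^j}{N_i(s^i)},\qquad l_{ij}=-\partial_ja_{ij}+\frac{N_j'}{N_j}a_{ij}.\tag{4.10}$$
By (3.2), the second formula holds in any coordinates if $(ds^j)^2/N_j$ is transformed as a quadratic differential. The first-order part of (3.5) is
$$R_{ik}x\times R_{jk}y=R_{ik}(x\times R_{ji}y)+R_{jk}(R_{ij}x\times y).\tag{4.11}$$

## 5 Potentials. The number of idolons

**Lemma 5.1.** *Forms $\varphi_i(s^i)\,ds^i$ on the edges at the base vertex extend to a potential if and only if*
$$D_{ji}\varphi_i=D_{ij}\varphi_j\qquad(i\ne j).\tag{5.1}$$
*The extension is unique.*

*Proof.* Evaluate the relation on the face $(u,v,U,V)$ on $X_2$. This gives $a\varphi_1+\varphi(V)X_2V=\varphi_2$, where $\varphi(V)\,dV$ is the form on the edge $V$. So $\varphi$ is determined, and the same argument determines all the other forms. Applying $\partial_u+D_{12}$ and using (3.4) and (3.6) gives (5.1).

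Conversely, define a 1-form $\theta$ by $\theta(X_i)=\varphi_i$ for all $i$. Define $\theta_{ij}$ in the same way on each face at the base vertex. By (3.1) and (5.1), these forms are closed. The difference $\theta_{ij}-\varphi_i\,ds^i$ annihilates $X_i$, so it is a form in $s^j_i$. The difference $\theta-\theta_{ij}$ annihilates $X_i$ and $X_j$, so it is a form in $s^k_{ij}$. These differences give the extension. ∎

**Lemma 5.2.** *A generic system has at most three independent potentials. If some $R_{ij}R_{ji}$ is not scalar, it has at most one.*

*Proof.* Put $\varphi_i=\xi_i/N_i$. Then (5.1) reads $[A,\xi_1]_u=[B,\xi_2]_v$. Applying $\partial_u^3$ gives $A\xi_1^{(4)}+2A_u\xi_1'''=0$, so $\xi_1\in\mathcal P_2$ by (G1). The same holds for $\xi_2$ and $\xi_3$. The equation becomes
$$\xi_1\cdot(x\times R_{21}y)=\xi_2\cdot(y\times R_{12}x).$$
Thus $\xi_2$ determines $\xi_1$, and likewise $\xi_3$. Taking $x=R_{21}y$ gives $\xi_2\cdot(y\times R_{12}R_{21}y)=0$ for all $y$. In case 2 of Lemma 4.3, this forces $\xi_2$ to be parallel to $h$. ∎

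The systems of Example 2.5 have three independent potentials, listed in [8]. Their existence also follows from Abel's theorem [12]. Normalize the affine equations of the conics by $C_1+C_2+C_3=0$. For an affine function $\xi$, put
$$\omega_i=\operatorname{Res}_{C_i}\frac{\xi\,dx\wedge dy}{C_iC_{i+1}},$$
with indices modulo 3. Since $C_3=-C_1$ on $C_2$, Abel's theorem for the quartic $C_1C_2$ gives
$$\omega_1(u)+\omega_1(U)=\omega_2(v)+\omega_2(V).$$
The same holds on every face. Reversing the sign on edges that start at an odd vertex gives a potential.

## 6 Classification

**Theorem 6.1.** *The space of potentials of a generic consistent system has dimension three or one.*

1. *If the dimension is three, the system is equivalent to the system of three smooth conics of a pencil, that is, to one of $I_{\rm I},\dots,I_{\rm V}$.*
2. *If the dimension is one, it is equivalent to the system determined by (1.3), with $\rho_k$ given by (1.4) or (1.5).*

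*Conversely, all these systems are consistent. All systems of three smooth conics of a pencil are generic. For distinct nonzero $(p^i)^2$ and $\kappa\ne1$ close to $1$, the system determined by (1.6) is generic and has exactly one independent potential.*

*Proof.* **Case A: all $R_{ij}R_{ji}$ are scalar.** Put $x=R_{ji}y$ in (4.11). Then $R_{ik}R_{ji}y$ is parallel to $R_{jk}y$ for all $y$, so these two matrices are proportional. The maps $R_{ji}^T$ therefore identify the three planes $\mathbb P(\mathbb C^3)$ with a single plane. Let $C_i$ be the image of the null conic of the $i$-th plane.

In the second plane, the point $u\in C_1$ is $A(u)$. By Lemma 4.3, the equation of $C_2$ restricts on $C_1$ to a nonzero multiple of $N_1$. The same is true of $C_3$, and the indices may be permuted. So the three conics are distinct and lie in one pencil.

Put $\hat A=A/\sqrt{|A|^2}$ and consider the half-turn $\Gamma=2\hat A\hat A^T-1$. It satisfies
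$$\Gamma^{-1}\Gamma'y=2\big(\hat A\hat A'^T-\hat A'\hat A^T\big)y=-2(\hat A\times\hat A')\times y=b\times y,$$
which is (4.3). So we may take $V$ to be the point $\Gamma\mathbf v$. This is the second point of $C_2$ on the line through $u$ and $v$. The other edges $s^i_j$ are treated in the same way, and these edges determine the system. Thus it is the system of Example 2.5. By Section 5, its space of potentials has dimension three.

**Case B: some product, say $R_{12}R_{21}$, is not scalar.** We first construct a symmetry. Take $h$ from Lemma 4.3. Every vector of $h^\perp$ is an eigenvector of both $R_{12}$ and $R_{21}$. As in Case A, (4.11) shows that $R_{13}$ is a constant multiple of $R_{23}$ on $h^\perp$.

Putting $x=h$ in (4.11) now gives
$$R_{13}h\times R_{23}y=\mathrm{const}\cdot R_{23}(h\times y),$$
and the constant is nonzero. So $R_{23}(h\times y)=h_3\times R_{23}y$ for some vector $h_3$. Putting $y=h$ gives the same property for $R_{13}$, with a vector $h_3'$. The two matrices are proportional on the plane $h^\perp$, so $h_3'=h_3$.

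Put $h_1=h_2=h$, and regard the $h_i$ as quadratic polynomials. We have shown that $R_{12},R_{21},R_{13},R_{23}$ are invariant under the vector field $\mathcal H=\sum h_i(s^i)\partial_i$. By (4.6), the two matrices of a face determine its polynomials $N_i$. So $N_1$ and $N_2$ are invariant, which means that $N_i$ is a multiple of $h_i^2$ for $i=1,2$.

The matrix $R_{31}$ is invariant too. This is clear if it is proportional to $R_{13}^{-1}$. Otherwise, Lemma 4.3 gives a symmetry $(\tilde h_1,\tilde h_3)$ of that face. It preserves $N_1$, so after rescaling $\tilde h_1=h_1$. Invertibility of $R_{13}$ then gives $\tilde h_3=h_3$. The same argument applies to $R_{32}$, and it follows that $N_3$ is a multiple of $h_3^2$.

Choose coordinates in which $\mathcal H=\partial_1+\partial_2+\partial_3$. Then $a_{ij}$ depends only on $s^i-s^j$, and (4.10) gives $l_{ij}=-\partial_ja_{ij}$. The equations (3.4) become
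$$2a'=ba'-b'a,\qquad 2b'=ab'-a'b,$$
so $a+b=2$. For cyclic $(i,j,k)$ we may therefore write
$$a_{ij}=1+\rho_k(x_k),\qquad a_{ji}=1-\rho_k(x_k),\qquad x_k=s^i-s^j.$$
These are the coefficients of (1.3). The first-order part of (3.5) reduces to
$$\rho_1'(\rho_2+\rho_3)+\rho_2'(\rho_3+\rho_1)+\rho_3'(\rho_1+\rho_2)=0,\qquad x_1+x_2+x_3=0.\tag{6.1}$$
The three maps $y\mapsto h_i\times y$ are conjugate, so the $h_i$ are either all non-null or all null.

If they are non-null, rescale $\mathcal H$ so that $\rho_k=p_ke^{x}+q_ke^{-x}+t_k$. By (G1), $p_kq_k\ne0$. Equation (6.1) is equivalent to
$$2p_ip_j=(t_i+t_j)q_k,\qquad 2q_iq_j=(t_i+t_j)p_k.$$
Hence $p_1p_2p_3=q_1q_2q_3$, and shifts of the $s^i$ give $p_k=q_k=1/c_k$. Solving for the $t_k$ gives (1.4).

If they are null, then $\rho_k=y_k^2/c_k+t_k$, where $y_k$ is a shift of $x_k$. Put $y_1+y_2+y_3=\delta$. Equation (6.1) becomes
$$\sum_{\rm cyclic}\big(c_ky_iy_j(\delta-y_k)+c_ic_j(t_i+t_j)y_k\big)=0.$$
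The cubic terms give $c_1+c_2+c_3=0$. The quadratic terms then give $\delta=0$, and the linear terms give $t_k=\varepsilon c_k$. This is (1.5).

In both cases $\varphi_i=1$ solves (5.1). By Lemma 5.2, the space of potentials has dimension one.

**Consistency of the listed systems.** For pencils this is Example 2.5. For (1.4) and (1.5), equation (6.1) holds, and hence so does (3.1). The determinant of $(a_{ij})$ is $(\rho_1+\rho_2+\rho_3)^2$, and its principal $2\times2$ minors are $\rho_k^2$. A minor such as $g-af$ could vanish identically only if $a$ were a constant multiple of an exponential. So all minors are generically nonzero.

**Genericity.** We first show that a face satisfies (G2) if it has the form (4.10), satisfies (4.6), and has commuting symmetric invertible matrices $R_{12},R_{21}$. By (4.1), if $\chi$ factorizes then so does $J$. Apply $X_2$ to $\ln J$ and use (3.6). This gives
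$$(\partial_u+D_{12})\big(a_u+a\varphi(u)+\psi(v)\big)=0$$
for some functions $\varphi$ and $\psi$. Write $\varphi=(\xi-N_1'/2)/N_1$ and $\psi=\eta/N_2$. Using the $u$-derivative of (4.6), we obtain
$$\tfrac12\big([B,A_u]_v-[B_u,A]_v\big)+[A,\xi]_u+[B,\eta]_v=0.$$
The first term is biquadratic, so $\xi,\eta\in\mathcal P_2$ as in Lemma 5.2. Its matrix is a nonzero multiple of
$$E=\frac{d}{dt}\operatorname{adj}(R_{12}+tR_{21})\Big|_{t=0}.$$
The matrix $E$ lies in the commutative algebra generated by $R_{12}$ and $R_{21}$. Each of the other two matrices is the product of a skew matrix with an element of this algebra. Multiplying by powers of $E$ and taking traces gives $\operatorname{tr}E^n=0$ for all $n\ge1$.

The eigenvalues of $E$ are $\alpha_i\beta_j+\alpha_j\beta_i$ for $i<j$, where $(\alpha_i,\beta_i)$ are the joint eigenvalues of $R_{21}$ and $R_{12}$. If all three vanish, then all $\beta_i/\alpha_i$ vanish. This contradicts invertibility, so (G2) holds.

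For a pencil, the half-turn computation applies at every corner. It gives coefficients of the form (4.10) that satisfy (4.6), with invertible matrices whose product is scalar. The $l_{ij}$ have the stated form because (3.4) determines them uniquely. As in Lemma 4.3, a rotation makes the matrices symmetric and commuting. So (G1) and (G2) hold.

For (1.6), take a solution $y$ on the cube of the consistent equation $H3^0$ [1],
$$p^i(yy_i+y_jy_{ij})=p^j(yy_j+y_iy_{ij}).$$
Assign to each edge the product $y_{\rm even}^\kappa\,y_{\rm odd}$ of the values at its ends. This is an instance of the symmetry reduction of [11]. It gives (1.6) at every even vertex, and every face contains an even vertex. In logarithmic variables, (1.6) is (1.4) with $c_k=\kappa(p^j/p^i-p^i/p^j)$.

Condition (G1) holds at $\kappa=1$, where the system is $I_{\rm III}$, and hence for nearby $\kappa$. Both matrices of a face lie in the span of $1$ and $hh^T$, so (G2) holds by the argument above. Finally, in the coordinates of (1.6) they are diagonal in an eigenbasis of $h$. Up to a common factor, their product has eigenvalues $4/c_k^2$, $4/c_k^2$ and $t_k^2-1$, where $t_k$ is the constant term of (1.4). Since $t_k^2-4/c_k^2=\kappa^{-2}$, the product is not scalar for $\kappa\ne\pm1$. So we are in Case B. ∎

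**Corollary 6.2.** *A generic consistent system with two independent potentials has exactly three. In suitable coordinates its six maps are quadrirational, and its idolons are those of one of $I_{\rm I},\dots,I_{\rm V}$.*

## 7 Conclusions

Among generic analytic edge systems, consistency around the cube forces the existence of a potential. A family of idolons with more than one parameter occurs only for pencils of conics. For these systems quadrirationality is a consequence of consistency, which answers the question of [2] in the generic scalar case. The deformation (1.6) shows that the second alternative of Theorem 6.1 does occur.

We have not classified the non-generic systems, and Example 2.6 shows that they depend on arbitrary functions. Condition (G2) was used only once in the classification, to obtain $d=2$ in Lemma 4.1. We do not know whether it follows from (G1) and consistency.
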